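\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Monochromatic Hilbert cubes and Van der Waerden numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W(k,r)$ and $h(k,r)$ be the least $n$ for which every $r$--coloring of $[n]$ has, respectively, a monochromatic $k$--term arithmetic progression and a monochromatic affine $k$--cube. Using theorems of Nguyen--Vu and Szemer\'edi--Vu, Balogh, Lavrov, Shakan and Wagner proved that $h(k,4)\ge\min\{W(\lfloor ck^2\rfloor,2),2^{k^{2.5-\epsilon}}\}$ for some $c=c(\epsilon)>0$. We give a short proof from first principles, which also replaces $k^{2.5-\epsilon}$ by $\Omega(k^3/\log k)$.

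The main step is to show that $m$ distinct positive integers either have $\Omega(m^3)$ subset sums, or have an arithmetic progression of length at least $m^2/8$ among their subset sums.
\end{abstract}

\maketitle

\section{Introduction}

By an arithmetic progression (AP) of length $k$ and difference $d\ge1$ we mean a set of integers $\{x,x+d,\dots,x+(k-1)d\}$. Van der Waerden~\cite{Wa} proved that every $r$--coloring of $[n]=\{1,\dots,n\}$ has a monochromatic AP of length $k$ once $n$ is large enough. We write $W(k,r)$ for the least positive $n$ that works, so that $W(0,r)=W(1,r)=1$. An older theorem of Hilbert~\cite{Hi} makes the same assertion about cubes.

\begin{defn}
For a finite set $A\subset\mathbb Z$, let $\Sigma^*A=\{\sum_{a\in X}a: X\subseteq A\}$. When $|A|=k$, any translate $x_0+\Sigma^*A$ is called an \emph{affine $k$--cube}, or Hilbert cube. The least $n$ for which every $r$--coloring of $[n]$ has a monochromatic affine $k$--cube is denoted $h(k,r)$.
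\end{defn}

Conlon, Fox and Sudakov~\cite{CoFoSu}, sharpening an argument of Erd\H{o}s and Spencer~\cite{ErSp}, obtained $h(k,r)\ge r^{\Omega(k^2)}$ from a random coloring. On the other hand $\Sigma^*[k]$ is an AP, so $h(k,r)\le W(\binom{k+1}2+1,r)$. Balogh, Lavrov, Shakan and Wagner found a partial converse to this last inequality.

\begin{theorem}[Balogh--Lavrov--Shakan--Wagner~\cite{BLSW}]\label{thm:blsw}
For each $\epsilon>0$ there exists $c>0$ such that, for all $k\ge3$,
\[
h(k,4)\ge\min\{W(\lfloor ck^2\rfloor,2),\,2^{k^{2.5-\epsilon}}\}.
\]
\end{theorem}

Through this theorem, lower bounds for Van der Waerden numbers pass to Hilbert cubes. For example, the bound $W(k,2)\ge k^{\Omega(k)}$ of the recent preprint~\cite{Op} gives $h(k,4)\ge k^{\Omega(k^2)}$.

The proof in~\cite{BLSW} rests on the inverse Littlewood--Offord theorem of Nguyen and Vu~\cite{NgVu}, on a theorem of Szemer\'edi and Vu~\cite{SzVu} about generalized APs in restricted sumsets, and on a separate study of subset sums in two-dimensional boxes. Our purpose is to give a proof that needs none of these, and quotes no other result in their place. It yields a stronger bound at no extra cost. All logarithms are to base $2$.

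\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for all sufficiently large $k$,
\[
h(k,4)\ge\min\{W(\lfloor k^2/40\rfloor,2),\,2^{c_0k^3/\log k}\}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:blsw}, choose $k_0\ge 7$ so that for $k\ge k_0$ Theorem~\ref{thm:main} applies and $c_0k^3/\log k\ge k^{2.5}$. Then $c=k_0^{-2}$ works for every $\epsilon$: we have $c\le1/40$, which settles $k\ge k_0$, while $W(\lfloor ck^2\rfloor,2)=1$ for $k<k_0$.

We use the same coloring as~\cite{BLSW}. The simplification lies in a direct proof that small cubes contain long APs.

\begin{theorem}\label{thm:ap}
If $A$ is a set of $m$ positive integers with $|\Sigma^*A|<(m/400)^3$, then $\Sigma^*A$ contains an AP of length at least $m^2/8$.
\end{theorem}

The idea is to remove from $A$, twice, a largest subset with cubically many subset sums. By maximality, both resulting sets of sums are almost invariant under translation by every element that is left. This makes them so dense in two APs with a common difference that their sumset contains an AP by the pigeonhole principle. The leftover elements then lengthen this AP.

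The closest earlier arguments are those of Conlon, Fox and Pham~\cite{CFP1,CFP2}. They grow sets of subset sums greedily, control the growth through iterated sumsets of almost periods, add several dense pieces to get a progression, and lengthen it by an observation of Graham~\cite{Gr}. We owe that outline to them. The use of the subadditive function $x\mapsto|(S+x)\setminus S|$ goes back to Erd\H{o}s and Heilbronn~\cite{ErHe} and Olson~\cite{Ol}; see~\cite{Li} for a recent application together with iterated sumsets. What we add is the extremal choice of two pieces that share their almost periods, which makes preprocessing, random partitions and Freiman-type theorems unnecessary. We also mention that Carpenter, Defant and Kravitz~\cite{CDK} have characterized the sets with $O(m^2)$ subset sums, by way of the Freiman--Ruzsa theorem.

\section{The construction and its random factor}

Following~\cite{BLSW}, we color $[N]$ with the product of two $2$--colorings. The first, $\chi_1$, has no long monochromatic AP, and by Theorem~\ref{thm:ap} it takes care of the small cubes. The second, $\chi_2$, is random and takes care of the large ones. Its analysis is the counting argument of Erd\H{o}s and Spencer~\cite{ErSp}, which we give in full.

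\begin{lemma}\label{lem:random}
Let $m$ be sufficiently large, $U=(m/400)^3$ and $N\le2^{U/(4\log U)}$. Then $[N]$ has a $2$--coloring $\chi_2$ with no monochromatic cube $x_0+\Sigma^*A$ in which $A$ is a set of $m$ positive integers and $|\Sigma^*A|\ge U$.
\end{lemma}

\begin{proof}
Such a cube in $[N]$ has $x_0\in[N]$ and $A\subseteq[N]$. We count those of a given size $u\ge U$. Let $D$ be a maximal subset of $A$ whose $2^{|D|}$ subset sums are distinct. Then $1\le|D|\le\log u$, so there are at most $N^{\log u}$ possibilities for $D$. By maximality, $\Sigma^*D$ meets $\Sigma^*D+a$ for every $a\in A$. Thus $A$ lies in $\Sigma^*D-\Sigma^*D$, a set of size at most $u^2$. The number of cubes is therefore at most
\[
N\cdot N^{\log u}\cdot u^{2m}\le 2^{2(\log N+m)\log u}\le2^{3u/4},
\]
since for large $m$ we have $\log N+m\le\frac38U/\log U\le\frac38u/\log u$. In a uniformly random $2$--coloring, the expected number of monochromatic cubes of the stated kind is at most $\sum_{u\ge U}2^{3u/4}\,2^{1-u}$, which is less than $1$ for large $m$.
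\end{proof}

\section{The AP--avoiding factor}

\subsection{Long APs in small cubes}

Write $jB$ for the set of sums of $j$ elements of $B$, repetitions allowed, with $0B=\{0\}$. We need one fact about these sets, whose short proof is in Section~\ref{sec:iterated}.

\begin{lemma}\label{lem:growth}
Let $Y$ be a finite set of positive integers with greatest common divisor $d$ and largest element $nd$. Let $B=Y\cup(-Y)\cup\{0\}$, let $\ell$ be a positive integer, and let $T=(7\ell) B$. If $|T|<\ell^2|Y|$, then $xd\in T$ for every integer $x$ with $|x|\le\ell n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Call $X\subseteq A$ \emph{rich} if $|\Sigma^*X|\ge(|X|/100)^3$. Every subset of size $100$ is rich. The hypothesis shows that $m>400$ and that rich sets have size less than $m/4$. Let $X_1$ be a largest rich subset of $A$, let $X_2$ be a largest rich subset of $A\setminus X_1$, and put
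\[
S_i=\Sigma^*X_i,\qquad Y=A\setminus(X_1\cup X_2),\qquad \ell=\lfloor|X_2|/100\rfloor\ge1.
\]
Then $100\ell\le|X_2|\le|X_1|<m/4$, and so $|Y|>m/2>200\ell$. Define $d,n,B,T$ as in Lemma~\ref{lem:growth}.

\medskip\noindent\emph{Step 1: $S_1$ and $S_2$ are almost invariant.}
For $y\in Y$ and $i=1,2$, the set $X_i\cup\{y\}$ is not rich. Hence
\begin{equation}\label{eq:max}
|S_i\cup(S_i+y)|<\Big(\frac{|X_i|+1}{100}\Big)^3\le\Big(1+\frac1{100\ell}\Big)^3|S_i|\le\Big(1+\frac1{28\ell}\Big)|S_i|.
\end{equation}
Choose $s_i\in S_i$ uniformly at random, and let
\[
f_i(x)=\Pr(s_i+x\notin S_i)=\frac{|(S_i+x)\,\triangle\,S_i|}{2|S_i|}.
\]
The second expression shows that $f_i(-x)=f_i(x)$ and $f_i(x+x')\le f_i(x)+f_i(x')$. By \eqref{eq:max} we have $f_i\le1/(28\ell)$ on $B$, and therefore
\begin{equation}\label{eq:quarter}
f_i(x)\le\tfrac14\qquad\text{for all }x\in T.
\end{equation}

\medskip\noindent\emph{Step 2: $T$ contains an AP.}
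By \eqref{eq:quarter}, the expected size of $(s_2+T)\cap S_2$ is at least $\frac34|T|$, so $|T|\le\frac43|S_2|$. The first inequality of \eqref{eq:max} gives $|S_2|<(\ell+1)^3\le8\ell^3$. Thus
\begin{equation}\label{eq:T}
|T|<11\ell^3<\ell^2|Y|,
\end{equation}
and by Lemma~\ref{lem:growth} we have $xd\in T$ for all integers $x$ with $|x|<n$.

\medskip\noindent\emph{Step 3: $S_1+S_2$ contains an AP.}
For $i\in\{1,2\}$ and $|x|<n$, call the pair $(i,x)$ \emph{bad} if $s_i+xd\notin S_i$. By \eqref{eq:quarter}, the expected number of bad pairs is at most $2(2n-1)/4<n$. Fix $s_1,s_2$ with fewer than $n$ bad pairs. Given an integer $0\le z<n$, consider the $n$ representations
\[
s_1+s_2+zd=(s_1+xd)+\big(s_2+(z-x)d\big),\qquad 0\le x<n.
\]
Each bad pair spoils at most one of them, so one has its first term in $S_1$ and its second in $S_2$. Hence $S_1+S_2=\Sigma^*(X_1\cup X_2)$ contains an AP of length $n$ and difference $d$.

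\medskip\noindent\emph{Step 4: $Y$ lengthens the AP.}
If $P$ is an AP of difference $d$ and length at least $n$, and $y\in Y\subseteq\{d,2d,\dots,nd\}$, then $P\cup(P+y)$ is an AP of difference $d$ and length $|P|+y/d$. Adding the elements of $Y$ one at a time, we find in $\Sigma^*A$ an AP of length
\[
n+\sum_{y\in Y}\frac yd>1+2+\dots+|Y|>\frac{m^2}8.\qedhere
\]
\end{proof}

\subsection{Deducing Theorem~\ref{thm:main}}

Let $k$ be large, and set
\[
m=\lfloor k/2\rfloor,\qquad U=(m/400)^3,\qquad N=\min\big\{W(\lfloor k^2/40\rfloor,2)-1,\ \lfloor2^{U/(4\log U)}\rfloor\big\}.
\]
Take a $2$--coloring $\chi_1$ of $[N]$ with no monochromatic AP of length $\lfloor k^2/40\rfloor$, and take $\chi_2$ from Lemma~\ref{lem:random}.

Suppose that $\chi_1\times\chi_2$ has a monochromatic affine $k$--cube. Some $m$ of its $k$ generators are all positive or all negative. Since $\Sigma^*(-A)$ is always a translate of $\Sigma^*A$, we get a monochromatic cube $x_0+\Sigma^*A$ in which $A$ is a set of $m$ positive integers. The choice of $\chi_2$ forces $|\Sigma^*A|<U$. By Theorem~\ref{thm:ap}, this cube contains an AP of length at least $m^2/8\ge k^2/40$, contrary to the choice of $\chi_1$. So $h(k,4)\ge N+1$. As $U/(4\log U)=\Omega(k^3/\log k)$, Theorem~\ref{thm:main} follows. \qed

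\section{Iterated sumsets}\label{sec:iterated}

Lemma~\ref{lem:growth} is a crude form of results of Lev~\cite{Le1,Le2}, and like him we work modulo the largest element. Such statements are usually derived from Kneser's theorem. Because $B$ is symmetric, it is enough to look at every third vertex of a shortest path, as in the standard bound for the diameter of a graph in terms of its minimum degree (see~\cite{EPPT}).

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Dividing by $d$, we may assume that $d=1$, so that $B$ generates $\mathbb Z$. For $x\in\mathbb Z$, let $\rho(x)$ be the least $j\ge0$ with $x\in jB+n\mathbb Z$. Adding a multiple of $n$ to $x$ does not change $\rho(x)$, and adding an element of $B$ changes it by at most $1$.

Suppose that $\rho(x)>3\ell$ for some $x$. Write $x\equiv b_1+\dots+b_{\rho(x)}\pmod n$ with all $b_i\in B$, and let $x_j=b_1+\dots+b_{3j}$ for $0\le j<\ell$. Then $\rho(x_j)=3j$, since otherwise $x$ would have a shorter representation. As $0,n\in B$, the $\ell^2|Y|$ numbers
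\[
x_j+y+qn\qquad(0\le j<\ell,\quad y\in Y,\quad 0\le q<\ell)
\]
all lie in $T$. They are distinct: the value of $\rho$ at such a number is within $1$ of $3j$, which determines $j$, and then $y+qn$ determines $y$ and $q$ because $1\le y\le n$. This contradicts $|T|<\ell^2|Y|$.

So every integer $x$ can be written as $z+qn$ with $z\in(3\ell)B$ and $q\in\mathbb Z$. Here $|z|\le3\ell n$. If $|x|\le\ell n$, it follows that $|q|\le4\ell$, and hence $x\in(7\ell)B=T$.
\end{proof}

The proofs of Theorems~\ref{thm:blsw}, \ref{thm:main} and~\ref{thm:ap} are now complete.

\section{Sidon sets}

A set of integers is \emph{Sidon} if no two pairs of its elements have the same positive difference. The second result of~\cite{BLSW}, proved there by a separate argument, can be read off from the proof above.

\begin{corollary}[\cite{BLSW}]
Every finite Sidon set $A\subset\mathbb Z$ satisfies $|\Sigma^*A|=\Omega(|A|^3)$.
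\end{corollary}

\begin{proof}
Passing to the elements of the more common sign, and negating them if necessary, we may assume that $A$ consists of $m$ positive integers. Suppose that $|\Sigma^*A|<(m/400)^3$, and keep the notation from the proof of Theorem~\ref{thm:ap}. Lemma~\ref{lem:growth} and \eqref{eq:T} give $2\ell n<|T|<11\ell^3$. Since $|Y|>200\ell$, we get $n<6\ell^2<\binom{|Y|}2$. The positive differences of $Y$ all lie in $\{d,2d,\dots,nd\}$, so two of them coincide, a contradiction.
\end{proof}

\end{document}
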